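# Ising Network Inference under Hidden Confounding by Borrowed Residuals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Networks of binary variables are usually inferred on the assumption that nothing relevant has gone unmeasured. Efficient algorithms that drop this assumption restrict the degrees or signs of the hidden variables, or impose rank and incoherence conditions. We remove these restrictions for Ising models at any temperature. Suppose that the parameters of $n$ observed spins depend linearly on $r$ bounded hidden variables, which have an arbitrary joint law and may each act on every spin. We prove that a greedy discovery and removal procedure finds the exact neighborhoods of all but $O(r)$ spins from $O(\log n)$ samples, and that $\Omega(r)$ errors are unavoidable. The running time is $O(n^2\log n)$ when the hidden variables act on the fields, and $O(n^4\log n)$ when they also act on the couplings. Under a redundancy condition there are no errors at all. We also recover every component of a separated mixture of $k$ Ising models in time polynomial in both $n$ and $k$.

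## 1. Introduction

The Ising model is a standard description of interacting binary units such as neurons, genes and voters. When every unit is observed, inferring its graph is well understood. If the total interaction at each node is at most $\lambda$, then $e^{O(\lambda)}\log n$ samples and nearly quadratic time suffice [4, 13, 21]. Both the exponential and the logarithm are necessary [18].

Hidden variables change the picture. A single unrecorded stimulus can make all pairs of nodes dependent. If it alters the signs of the couplings, it can also make true neighbors look independent. With an unrestricted number of hidden nodes, basic inference tasks are computationally hard [3, 6].

One line of work therefore keeps the hidden nodes local or otherwise tame. They are assumed to be far apart [7], to lie in a locally tree-like graph [2], to interact ferromagnetically [6], or to have bounded degree or bounded total weight [5, 11]. These conditions exclude a general confounder that acts on the whole network.

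A second line allows such confounders but assumes that they separate cleanly from the graph. Sparse-plus-low-rank methods for Gaussian models [8] (see [17] for recent work) and for Ising models [16] need incoherence and conditions on the Fisher information. For mixtures of graphical models, studied since [15], the closest guarantee we know is that of Anandkumar, Hsu, Huang and Kakade [1]. It uses rank conditions, an isolated node and small separators, and the separator size enters the exponent of the running time. To our knowledge it has remained open whether the guarantees of the fully observed case survive a few *arbitrary* hidden variables.

Our starting point is the optimal causation entropy principle of Sun, Taylor and Bollt [19]. For fully observed time series, they characterize the parents of a node as the smallest set that is maximally informative about it. They find this set by adding informative nodes greedily and then discarding the superfluous ones. The first stage ends because only so much information is available. Overshooting is harmless because the second stage corrects it.

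In this paper we extend that strategy to hidden confounding and answer the question above. The new step is to let a node use the *prediction residuals of other nodes* as candidate sources of information. If many nodes are badly predicted because of the same few hidden variables, their residuals must be correlated, so they can improve one another's predictions. Discovery can then stall at only $O(r)$ nodes. Theorem 2.6 states the general result, and Appendix B shows that its error count is optimal up to a constant factor. Sections 3 and 4 give exact recovery for redundant hidden spins and for mixtures.

## 2. Hidden-Variable Ising Models and Network Inference

Let $V=\{1,\dots,n\}$ with $n\ge2$. We observe $X\in\{-1,1\}^n$ but not the random element $L$. With the convention $X_0=x_0=1$, assume
$$
P(X=x\mid L)\ \propto\ \exp\Big(\sum_{0\le u<i\le n}J_{iu}(L)\,x_ix_u\Big).\tag{2.1}
$$
Here $J_{iu}=J_{ui}$ for $i,u\in V$, $J_{ii}=0$, and $J_{i0}$ is the external field. Write $J_i=(J_{i0},\dots,J_{in})$ and
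$$
h_i(x,L)=\sum_{u=0}^nJ_{iu}(L)x_u,\qquad\text{so that}\qquad E[X_i\mid X_{-i},L]=\tanh h_i(X,L).
$$

Logarithms are natural, $\|Y\|=(EY^2)^{1/2}$, and $|\cdot|$ is the Euclidean norm. The vector $x^{u\pm}$ is $x$ with coordinate $u$ set to $\pm1$, and $\partial_uf(x)=\frac12\big(f(x^{u+})-f(x^{u-})\big)$. Running times count arithmetic operations, including evaluations of $\tanh$.

### 2.1. The Inference Problem and Its Difficulty

Given independent samples of $X$, the goal is to find the neighborhoods
$$
N_i=\{u\in V:\|J_{iu}(L)\|>0\}.
$$
We want a method that places no condition on the law of $L$, uses $O(\log n)$ samples, and runs in polynomial time with an absolute exponent.

Adding one observed node at a time cannot achieve this. Let $L$ be a uniform sign, let the graph be a perfect matching, and give every edge the coupling $L$. Any two spins are then independent, so no single node is informative about another.

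### 2.2. Model Assumptions

Fix $1\le\lambda\le\Lambda$ and $0<\alpha\le1$. For every $i\in V$ we assume the following.

1. **(A1) Bounded width.** $\sum_{u=0}^n|J_{iu}(L)|\le\lambda$.
2. **(A2) Few hidden factors.** There are functions $g_0=1,g_1,\dots,g_r$ of $L$, with $|g_s|\le1$, such that
$$
J_{iu}(L)=\sum_{s=0}^rA^s_{iu}\,g_s(L),\qquad A^s_{ii}=0,\qquad\sum_{s,u}|A^s_{iu}|\le\Lambda .
$$
3. **(A3) Visible edges.** $\|J_{iu}(L)\|\ge\alpha$ for all $u\in N_i$.

Put $D=\{0\}$ if the hidden factors affect only the fields, meaning that $A^s_{iu}=0$ whenever $s,u\ge1$. Otherwise put $D=\{0,\dots,n\}$. The algorithm knows $\lambda,\Lambda,\alpha$ and $D$, but need not know $r$.

Since $\sum_u\|J_{iu}(L)\|^2\le\lambda^2$, we have $|N_i|\le d:=\lambda^2/\alpha^2$. Nothing limits the number of nodes on which a hidden factor acts.

### 2.3. Excess Entropy as a Measure of Missing Information

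**Definition 2.1.** A *predictor* for node $i$ is a function $f:\{-1,1\}^n\to[-\lambda,\lambda]$ that does not depend on $x_i$. Its *residual* is $R=X_i-\tanh f(X)$. Its *excess entropy* is
$$
e_i(f)=E\big[\log(2\cosh f(X))-X_if(X)\big]-H(X_i\mid X_{-i},L).
$$
Its *local features* are $f/\lambda$ and the functions $x_u$ for $u\in\{0,\dots,n\}\setminus\{i\}$.

The first term is the cross-entropy of the predicted law of $X_i$. Hence, if $f$ depends only on the coordinates in $S$,
$$
e_i(f)\ge I(X_i;X_{-i},L\mid X_S).
$$
The right side is the static analogue of the causation entropy of [19], from all remaining variables to node $i$. Small excess entropy thus says that $S$ is almost maximally informative, even compared with an observer who sees $L$. Working with predictors avoids estimating entropies in high dimension.

### 2.4. Properties of Excess Entropy and the Crowding Principle

Let $\operatorname{clip}$ denote truncation to $[-\lambda,\lambda]$.

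**Theorem 2.2 (Basic properties).** *Let $f$ be a predictor for $i$ with residual $R$.*

*(a) (Gain) Suppose that $|\varphi|\le1$, that $\varphi(x)$ does not depend on $x_i$, and that $E[R\varphi]\ge\eta>0$. Then*
$$
0\le e_i(\operatorname{clip}(f+\eta\varphi))\le e_i(f)-\eta^2/2 .
$$

*(b) (Witness) Suppose that $e_i(f)\ge2\Lambda\delta>0$. Then either $|E[R\varphi]|\ge\delta$ for a local feature $\varphi$, or $|E[RX_ug_s(L)]|\ge\delta$ for some $s\ge1$ and $u\in D\setminus\{i\}$.*

*(c) (Accuracy) Put $\zeta=2e^{2\lambda}\sqrt{e_i(f)}$. For every $u\in V$, each of*
$$
\|f(X)-h_i(X,L)\|,\qquad\|f(X^{u\pm})-h_i(X^{u\pm},L)\|,\qquad\|\partial_uf(X)-J_{iu}(L)\|
$$
*is at most $\zeta$.*

*Proof.* Given $(X_{-i},L)$, the expected loss of the value $t$ is $q(t)=\log(2\cosh t)-t\tanh h_i$. This function is convex, and its minimum, at $t=h_i\in[-\lambda,\lambda]$, is the entropy of the conditional law of $X_i$. Thus $e_i(f)=E[q(f)-q(h_i)]\ge0$. Moreover $q''\le1$ everywhere, and $q''\ge e^{-2\lambda}$ on $[-\lambda,\lambda]$.

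For (a), Taylor's theorem gives
$$
Eq(f+\eta\varphi)\le Eq(f)-\eta E[R\varphi]+\eta^2/2 .
$$
Clipping moves the argument toward $h_i$, so it cannot increase $q$.

For (b), convexity gives
$$
e_i(f)\le E[R(h_i-f)]=\sum_{s,u}A^s_{iu}E[RX_ug_s(L)]-\lambda E[Rf/\lambda].\tag{2.2}
$$
If both alternatives failed, the right side would be less than $(\Lambda+\lambda)\delta\le2\Lambda\delta$.

For (c), put $\Delta=f-h_i$. The lower bound on $q''$ gives $\|\Delta\|^2\le2e^{2\lambda}e_i(f)$. Given $(X_{-u},L)$, each value of $X_u$ has probability at least $e^{-2\lambda}/2$. Therefore
$$
\|\Delta(X^{u\pm},L)\|^2\le2e^{2\lambda}\|\Delta\|^2\le\zeta^2 .
$$
The last bound follows from the triangle inequality and $\partial_uh_i=J_{iu}(L)$. ∎

Part (c) takes the place of minimality in [19]. A nearly optimal predictor may read many non-neighbors in order to guess $L$, but only true neighbors can influence it strongly.

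The obstacle is the second alternative in (b), which involves the unobserved $g_s(L)$. The next result shows that many such witnesses cannot coexist without producing observable correlations.

**Theorem 2.3 (Crowding principle).** *Let $Z_1,\dots,Z_m$ be random variables with $|Z_a|\le1$. Suppose that for each $a$ there is $s(a)\in\{1,\dots,r\}$ with $|E[Z_ag_{s(a)}(L)]|\ge\delta$. Suppose also that there are index sets $Q_a$, each of size at most $b$, such that $|E[Z_aZ_c]|\le\delta^2/2$ whenever $a\ne c$, $a\notin Q_c$ and $c\notin Q_a$. Then*
$$
m\le2r(2b+1)/\delta^2 .
$$

*Proof.* Fix $s$ and let $I=\{a:s(a)=s\}$. Choose signs so that $Y=\sum_{a\in I}\pm Z_a$ satisfies $E[Yg_s(L)]\ge|I|\delta$. By Cauchy–Schwarz,
$$
|I|^2\delta^2\le EY^2\le|I|(1+2b)+|I|^2\delta^2/2 .
$$
Hence $|I|\le2(2b+1)/\delta^2$. Summing over $s$ proves the claim. ∎

### 2.5. Computational Network Inference

Given $\varepsilon\in(0,1]$, set
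$$
\delta_1=\frac{\varepsilon}{4\Lambda},\qquad\sigma=\frac{\delta_1^2}{2},\qquad\delta_2=\frac{\sigma^2}{32\Lambda},\qquad\tau=\frac{\delta_2^2}{2},\qquad T=\Big\lceil\frac{16}{\tau^2}\Big\rceil .
$$

The discovery algorithm keeps, for each node $i$, a predictor $f_i$ with residual $R_i$ and a set $P_i$ of private coordinates. It also keeps a set $W$ of *retired* nodes. All other nodes are *active*.

If $a\ne i$ are active and $i\notin P_a$, then $a$ *offers* to $i$ the features
$$
\varphi=\tfrac12\,x_ux_v\,\big(x_a-\tanh f_a(x)\big),\qquad u,v\in D\setminus\{i\}.\tag{2.3}
$$
The *score* of a feature $\varphi$ for $i$ is the absolute value of an estimate of $E[R_i\varphi]$.

**Algorithm 2.1 (Discovery with borrowed residuals).** Start with $f_i=0$, $P_i=\varnothing$ and $W=\varnothing$. Perform $T$ rounds of the following steps, each with fresh estimates.

1. Assign to each active node a local feature of score at least $\tau$, if it has one.
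2. Call an unassigned active node *needy* if it is offered a feature of score at least $\sigma$. Call it *idle* otherwise.
3. Scan the needy nodes in order. If an anchor already chosen in this round offers the current node a feature of score at least $\tau$, assign that feature to it. Otherwise make the node an *anchor*.
4. Simultaneously update every node $i$ that was assigned a feature $\varphi$, by $f_i\leftarrow\operatorname{clip}(f_i\pm\tau\varphi/2)$, using the sign of the estimate. Add to $P_i$ the nonzero indices $u$, or $u$ and $v$, that define $\varphi$.
5. For each anchor $a$, add $\{a\}\cup P_a$ to $W$.

Unrestricted borrowing could double the number of coordinates read by a predictor in every round. Borrowing only from anchors keeps this growth additive.

**Lemma 2.4 (Discovery of nearly optimal predictors).** *Assume (A1) and (A2). Suppose that every estimate in Algorithm 2.1 has error at most $\tau/2$. Put $M=2r(4T+3)/\delta_2^2$. Then every $f_i$ is a predictor for $i$, and at the end $e_i(f_i)\le\varepsilon$ for all but at most*
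$$
M\big(T(2T+1)+2\big)=r\cdot\operatorname{poly}(\Lambda/\varepsilon)
$$
*nodes.*

*Proof.* We first show that, at the start of each round, $f_i$ depends only on coordinates in $W\cup P_i$ and does not depend on $x_i$. A feature (2.3) depends only on coordinates in $W\cup P_a\cup\{a,u,v\}$, and this set excludes $i$. If the feature is used, steps 4 and 5 place all these coordinates in $W\cup P_i$. Local features clearly preserve the claim as well. Note also that $|P_i|\le2T$.

*Updates.* An assigned feature, with its chosen sign, has true correlation at least $\tau/2$ with $R_i$. By Theorem 2.2(a), the update lowers $e_i(f_i)$ by at least $\tau^2/8$. Initially $e_i\le\log2<1$. So $e_i$ never increases, and each node is updated fewer than $8/\tau^2\le T/2$ times.

Now fix a round and write $Z_{iu}=R_iX_u/2$. For the feature (2.3) we have
$$
E[R_i\varphi]=2E[Z_{iu}Z_{av}].
$$
A node not assigned in step 1 has $|E[R_i\varphi]|<3\tau/2<2\delta_2\le2\delta_1$ for all its local features.

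*There are at most $M$ anchors.* An anchor $i$ is needy, so some offered feature has true correlation at least $\sigma/2$ in absolute value. Theorem 2.2(a) gives
$$
e_i(f_i)\ge\sigma^2/8=2\Lambda(2\delta_2).
$$
The local alternative in Theorem 2.2(b) is excluded. Hence there are $u_i\in D\setminus\{i\}$ and $s\ge1$ with $|E[Z_{iu_i}g_s(L)]|\ge\delta_2$.

Let $Q_i=P_i\cup\{u_i\}$, which has size at most $2T+1$. Suppose that anchor $a$ precedes anchor $i$ and $i\notin Q_a$. Then $a$ offers $i$ the feature with indices $(u_i,u_a)$, and its score is below $\tau$. Therefore
$$
|E[Z_{iu_i}Z_{au_a}]|<3\tau/4\le\delta_2^2/2 .
$$
Theorem 2.3 bounds the number of anchors by $M$.

*At most $M$ idle nodes have excess above $\varepsilon$.* Since $\varepsilon=2\Lambda(2\delta_1)$, each such node has a witness with $|E[Z_{iu_i}g_s(L)]|\ge\delta_1$. Define $Q_i$ as before. For two such nodes $i\ne a$ with $i\notin Q_a$, idleness gives
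$$
|E[Z_{iu_i}Z_{au_a}]|<\tfrac12(\sigma+\tau/2)\le\delta_1^2/2 .
$$
Theorem 2.3 and $\delta_1\ge\delta_2$ give the bound $M$.

*Counting.* At most $TM(2T+1)$ nodes are ever retired. Consider a node that ends active with excess above $\varepsilon$. It had such an excess throughout, and it was never an anchor. In every round it was therefore updated or idle, so it was idle in more than $T/2$ rounds. There are at most $TM$ such idle occurrences in total, and hence at most $2M$ such nodes. ∎

**Algorithm 2.2 (Removal of non-neighbors).** For each $i$, start from $\hat N_i=V\setminus\{i\}$. Remove $u$ if the estimate of $E(\partial_uf_i)^2$ is below $\alpha^2/4$. Output $\hat N_i$ and the functions
$$
\hat J_{iu}(x)=\mathbf 1\{u\in\hat N_i\}\,\partial_uf_i(x)\quad(u\in V),\qquad
\hat J_{i0}(x)=f_i(x)-\sum_{u\in\hat N_i}x_u\,\partial_uf_i(x).
$$

**Lemma 2.5 (Removal of non-neighbors).** *Assume (A1) and (A3). Let $\gamma\in(0,1]$, and put $\zeta=\gamma/(4d)$ and $\varepsilon=e^{-4\lambda}\zeta^2/4$. Suppose that the estimates in Algorithm 2.2 have error at most $\alpha^2/8$. If $e_i(f_i)\le\varepsilon$, then*
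$$
\hat N_i=N_i\qquad\text{and}\qquad E\,|\hat J_i(X)-J_i(L)|^2\le\gamma^2.\tag{2.4}
$$

*Proof.* Theorem 2.2(c) gives $\|\partial_uf_i-J_{iu}(L)\|\le\zeta\le\alpha/4$. Thus $E(\partial_uf_i)^2$ is at most $\alpha^2/16$ for $u\notin N_i$, and at least $9\alpha^2/16$ for $u\in N_i$. This proves $\hat N_i=N_i$. Next,
$$
\hat J_{i0}-J_{i0}=(f_i-h_i)-\sum_{u\in N_i}X_u(\partial_uf_i-J_{iu})
$$
has norm at most $(1+d)\zeta$. The total squared error is at most $d\zeta^2+(1+d)^2\zeta^2\le\gamma^2$. ∎

**Theorem 2.6 (Network inference under hidden confounding).** *Assume (A1)–(A3), and let $\gamma,\rho\in(0,1)$. There is $C=\operatorname{poly}(e^\lambda,\Lambda,1/\alpha,1/\gamma)$ such that Algorithms 2.1 and 2.2 use at most $C\log(n/\rho)$ samples and $Cn^2|D|^2\log(n/\rho)$ operations. With probability at least $1-\rho$, statement (2.4) holds for all but at most $Cr$ nodes.*

*Proof.* Take $\varepsilon$ from Lemma 2.5, and use a fresh batch of samples in each round and in the removal stage. Given the earlier batches, a round estimates $O(n^2|D|^2)$ means of fixed functions bounded by $2$. By Hoeffding's inequality, a batch of size $O(\tau^{-2}\log(nT/\rho))$ achieves the required accuracy except with probability $\rho/(2T)$. The removal stage needs $O(\lambda^4\alpha^{-4}\log(n/\rho))$ samples.

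Storing the updates lets us evaluate all predictors at one point in $O(nT)$ operations, and all their discrete derivatives in $O(n^2T)$ operations. Lemmas 2.4 and 2.5 complete the proof. ∎

The expectation in (2.4) is over a new draw of $(X,L)$. The output therefore also estimates the couplings in force for an individual sample.

**Remark 2.7.** Several ingredients have precedents. Greedy conditioning was analyzed for fully observed Ising models by Bresler [4], and forward–backward selection on the logistic loss by Jalali, Johnson and Ravikumar [12]. The update in Theorem 2.2(a) is gradient boosting [10]. Passing from prediction error to parameter error by flipping one spin follows Klivans and Meka [13]. Residuals serve as proxies for confounders in surrogate variable analysis [14]. Theorem 2.3 is a second-moment argument of the kind used for statistical query dimension [20]. Our contribution is the borrowing and anchoring scheme, and the resulting bound on the nodes at which it can fail.

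## 3. Application to Hidden Spins

### 3.1. Arbitrary Hidden Spins

Consider an Ising model on $n+r$ spins, of which $r$ are hidden. Suppose that the field and couplings at each *observed* spin have total absolute value at most $\lambda$. Suppose also that nonzero couplings between observed spins are at least $\alpha$ in absolute value. The hidden spins may have any degrees, any signs and any interactions among themselves.

Taking $g_s(L)$ to be the $s$th hidden spin gives (A1)–(A3) with $\Lambda=\lambda$ and $D=\{0\}$.

**Corollary 3.1.** *There is $C=\operatorname{poly}(e^\lambda,1/\alpha)$ such that, with probability at least $1-\rho$, the observed neighbors of all but $Cr$ observed spins are recovered from $C\log(n/\rho)$ samples in $Cn^2\log(n/\rho)$ operations.*

The same holds for continuous hidden factors in $[-1,1]^r$ with any joint law.

### 3.2. Exact Recovery

Let $D=\{0\}$. Call the fields *$(K,\Gamma)$-redundant* if, for every $i$ and every set $B$ of at most $K$ nodes, one can write
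$$
J_{i0}(L)=c_0+\sum_{a\in V\setminus B}c_aJ_{a0}(L),\qquad\sum_{a\in V\setminus B}|c_a|\le\Gamma .
$$
For example, one hidden spin coupled with strength at least $\alpha$ to more than $K$ observed spins gives $(K,\lambda/\alpha)$-redundant fields.

**Theorem 3.2.** *Assume (A1)–(A3) with $D=\{0\}$, and let $\Gamma\ge1$. There is $C=\operatorname{poly}(e^\lambda,\Lambda,\Gamma,1/\alpha)$ with the following property. If the fields are $(Cr,\Gamma)$-redundant, then the entire graph is recovered with probability at least $1-\rho$, using $C\log(n/\rho)$ samples and $Cn^3\log(n/\rho)$ operations.*

*Proof.* Take $\varepsilon$ from Lemma 2.5 with $\gamma=1$. Put $\zeta_1=\varepsilon/(4\Gamma)$ and $\tau_1=\varepsilon/(24\Gamma\lambda)$. Run Algorithm 2.1 with target excess $e^{-4\lambda}\zeta_1^2/4$, and let $B$ be the set of nodes that miss this target.

Fix $i$ and write $y=x^{i+}$. Redundancy gives
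$$
h_i(x,L)=\sum_{u\in V}J_{iu}x_u+c_0+\sum_{a\notin B}c_a\Big(h_a(y,L)-\sum_{u\in V}J_{au}y_u\Big),
$$
where $|c_0|\le\lambda(1+\Gamma)$. Let $F(x)$ be the result of replacing each $h_a(y,L)$ by $f_a(y)$. Theorem 2.2(c) gives $\|F-h_i\|\le\Gamma\zeta_1$. Moreover, $F$ is a combination of the features $x_u$ ($u\ne i$) and $f_a(y)/\lambda$ ($a\in V$), with total absolute coefficient at most $5\Gamma\lambda$. None of these features depends on $x_i$.

Build a new predictor $f$ for $i$, starting from zero. While one of these features or $f/\lambda$ has score at least $\tau_1$, take a step of size $\tau_1/2$ as in Algorithm 2.1. Use fresh estimates with error at most $\tau_1/2$. There are at most $8/\tau_1^2$ steps. When they end, all the correlations are at most $2\tau_1$ in absolute value, and (2.2) gives
$$
e_i(f)\le E[R(F-f)]+2\|F-h_i\|\le12\Gamma\lambda\tau_1+2\Gamma\zeta_1=\varepsilon .
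$$
This holds for every $i$, so Lemma 2.5 recovers every neighborhood. All nodes share the same batches, and the sample bound follows as in Theorem 2.6. Removal evaluates the stored predictors at $O(n^2)$ points per sample, which gives the time bound. ∎

## 4. Application to Mixtures of Ising Models

Let $L\in\{1,\dots,k\}$, with every value having probability at least $w$. Suppose that each component $\mu_j$ has width at most $\lambda$, and that its nonzero couplings are at least $\alpha_0\le1$ in absolute value. The component graphs are otherwise arbitrary.

### 4.1. The Union Graph

With $g_s=\mathbf 1\{L=s\}$, assumptions (A1)–(A3) hold with $r=k\le1/w$, $\Lambda=k\lambda$ and $\alpha=\alpha_0\sqrt w$. Theorem 2.6 therefore recovers the union of the component graphs at all but $\operatorname{poly}(e^\lambda,1/w,1/\alpha_0)$ nodes. No separation between the components is needed.

### 4.2. The Individual Components

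Say that node $i$ *separates* components $j$ and $j'$ if $|J_i(j)-J_i(j')|\ge\alpha_0$. The difference may lie in the field or in the couplings.

**Theorem 4.1.** *Let $k$ be known and let $\gamma\in(0,1)$. There is $C=\operatorname{poly}(e^\lambda,1/w,1/\alpha_0,1/\gamma)$ with the following property. Suppose that every two components are separated by at least $C$ nodes. Then, using $C\log n$ samples and $Cn^4\log n$ operations, one can recover with probability at least $4/5$ and up to relabeling all $k$ graphs exactly, and every row $J_i(j)$ and every mixing weight to within $\gamma$.*

The required number of separating nodes does not grow with $n$.

*Proof.* Let $\xi>0$ be small, to be fixed in Step 3. Put $\beta=\xi/(8k^2)$ and $p_0=\xi\beta^2/16$. Apply Theorem 2.6 with accuracy $\gamma_1$, where $32\gamma_1^2/\alpha_0^2=p_0$. Let $K\ge1$ be its bound on the number of exceptional nodes, and call the other nodes *good*. Put $m=\lceil4K/\beta\rceil$. We require at least $m+K$ separating nodes for each pair of components.

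*Step 1: testing whether two samples share a component.* Let $(X,L)$ and $(X',L')$ be independent draws, and define the observable events
$$
F_i=\{|\hat J_i(X)-\hat J_i(X')|\ge\alpha_0/2\}.
$$
For good $i$, Markov's inequality shows that both estimates are at distance less than $\alpha_0/4$ from their targets, except on an event $B_i$ of probability at most $p_0$. Outside $B_i$, the event $F_i$ fails if $L=L'$, and it holds if $i$ separates $L$ from $L'$.

We build greedily an event $U$, meaning "different components". Start with $U=\varnothing$. Estimate every $P(F_i\setminus U)$ to within $\beta$, using fresh pairs of samples. If at least $m$ estimates are $2\beta$ or more, choose $m$ of the corresponding nodes and let $Y$ be the fraction of them for which $F_i$ holds. Add $\{Y\ge\beta/2\}$ to $U$ and repeat. Otherwise stop.

In each iteration $E[Y\mathbf 1_{U^c}]\ge\beta$, so $P(U)$ grows by at least $\beta/2$. There are thus at most $2/\beta$ iterations.

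If $L=L'$ and $Y\ge\beta/2$, then $B_i$ holds for at least $\beta m/2-K\ge\beta m/4$ of the chosen good nodes. This has probability at most $4p_0/\beta$. Hence
$$
P(U,\ L=L')\le8p_0/\beta^2=\xi/2 .
$$

At termination, fewer than $m$ nodes have $P(F_i\setminus U)>3\beta$. Each pair $j\ne j'$ therefore has a good separating node with $P(F_i\setminus U)\le3\beta$. It follows that
$$
P(U^c,\ L=j,\ L'=j')\le3\beta+p_0\le4\beta .
$$
Summing over the pairs shows that $U$ differs from $\{L\ne L'\}$ with probability at most $\xi$.

*Step 2: isolating each component.* For a point $x$, let $\mathcal C_x=\{x':(x,x')\notin U\}$. Draw $m_0=\lceil w^{-1}\log(20k)\rceil$ fresh samples. With probability at least $0.95$, every component appears among them.

By Markov's inequality and a union bound, two further statements hold except with probability $m_0^2\xi+m_0\sqrt\xi$. First, the test is correct on all pairs of these samples. Second, each of these samples $x$, with its true label $j$, satisfies
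$$
P\big(\mathbf 1\{X\in\mathcal C_x\}\ne\mathbf 1\{L=j\}\big)\le\sqrt\xi .
$$
Require $\sqrt\xi\le1/(40m_0)$, so that this failure probability is below $0.05$.

Use the test to select one sample $x$ per component. Then $P(X\in\mathcal C_x)$ is within $\sqrt\xi$ of the weight of component $j$. The law of $X$ given $X\in\mathcal C_x$ is within $\sqrt\xi/w$ of $\mu_j$ in total variation.

*Step 3: learning each component.* Run Algorithms 2.1 and 2.2 for the single model $\mu_j$, with $r=0$, $\Lambda=\lambda$, $\alpha=\alpha_0$ and accuracy $\gamma/2$. Supply them with samples that fall in $\mathcal C_x$. Then estimate the mean of $\hat J_i$ under $\mu_j$ to within $\gamma/2$. This vector has at most $1+\lambda^2/\alpha_0^2$ nonzero coordinates.

All these computations need only means of functions bounded by some $b_0$, to some accuracy $t_0$. Both $b_0$ and $1/t_0$ are $\operatorname{poly}(e^\lambda,1/\alpha_0,1/\gamma)$, and neither depends on $\xi$. Fix an inverse polynomial $\xi$ that meets the requirement of Step 2 and satisfies
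$$
2b_0\sqrt\xi/w\le t_0/2,\qquad\sqrt\xi\le\min(\gamma,w)/2 .
$$
The contamination then changes each mean by at most $t_0/2$, and a new sample falls in $\mathcal C_x$ with probability at least $w/2$.

Lemmas 2.4 and 2.5 use only the accuracy of the estimates, so they apply to $\mu_j$. Since $r=0$, there are no exceptional nodes. We obtain the graph exactly and, by Jensen's inequality, every row to within $\gamma$. The frequency of $\mathcal C_x$ gives the weight.

Finally, choose the batch sizes so that all estimation stages together fail with probability at most $0.05$. Every parameter above is polynomial in the stated quantities, which gives the sample and time bounds. ∎

## 5. Discussion and Conclusion

Greedy discovery followed by removal remains effective under hidden confounding once nodes may borrow one another's residuals. For Ising models of bounded width, $r$ arbitrary bounded hidden factors spoil the neighborhoods of only $O(r)$ nodes, and the dependence on $r$ is optimal. The number of samples remains logarithmic in $n$. For separated mixtures with comparable weights, the cost is polynomial in the number of components.

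The results have limits. The polynomials hidden in $C$ have high degree, and we have neither optimized them nor run experiments. The hidden factors must be bounded, so the conditionally Gaussian factors of [16] are not covered as stated. We recover graphs and parameters but do not claim density estimation in total variation. For that task, even mixtures of $k$ product distributions require $n^{\Omega(\sqrt k)}$ effort from statistical query algorithms [9]. Natural next questions are whether the exponent four can be lowered and how much separation Theorem 4.1 really needs.

## Appendix A. Interactions of Higher Order

Suppose that $h_i(x,L)=\sum_IJ_{iI}(L)x_I$, where $x_I=\prod_{u\in I}x_u$ and $I$ ranges over sets of at most $p-1$ nodes other than $i$. Impose (A1) and (A2) on these coefficients. Define $N_i$ and state (A3) with $\partial_uh_i$ in place of $J_{iu}$.

In Algorithm 2.1, replace $x_u$ and $x_v$ by such monomials and add their supports to $P_i$. The sets $P_i$ and $Q_i$ grow by a factor of at most $p-1$, and the proof of Lemma 2.4 is otherwise unchanged. The proof of Theorem 2.2(c) gives $\|\partial_uf_i-\partial_uh_i\|\le\zeta$, so the removal test is unchanged too. For fixed $p$, all but $O(r)$ neighborhoods are therefore recovered from $O(\log n)$ samples in $O(n^{2p}\log n)$ operations.

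## Appendix B. Necessity of the Exceptional Nodes

**Proposition B.1.** *Let $n\ge2r$, $\lambda=2$ and $\alpha=1/2$. For every algorithm and every sample size, some model of Section 3.1 makes the algorithm report at least $r$ wrong neighborhoods with probability at least $1/2$.*

*Proof.* Choose $r$ disjoint pairs of observed spins. Attach to each pair $(x,y)$ its own hidden spin, with couplings $1$. Summing out that spin gives
$$
2\cosh(x+y)\ \propto\ e^{\theta xy},\qquad\theta=\tfrac12\log\cosh2\in(\tfrac12,1).
$$
Give the pair the direct coupling $-\theta$, and set all other parameters to zero. The observed law is then uniform, as it is in the model with no edges. The two models have different neighborhoods at $2r$ nodes. Every output is thus wrong at $r$ or more nodes in at least one of them, and the output has the same distribution in both. ∎

The pairs can be placed anywhere, so the exceptional nodes cannot in general be named either.
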